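\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{{\rm e}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Geo}{{\rm Geo}}
\newcommand{\OptGeo}{{\rm OptGeo}}
\newcommand{\Mid}{{\rm Mid}}
\newcommand{\en}{{\rm end}}
\newcommand{\mi}{{\rm mid}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Indeterminacy estimates in singular spaces\\ without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

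\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp indeterminacy estimate of Cavalletti and Farinelli. For a function $f$ of zero mean on a $\CD(K,N)$ space, this is a lower bound on the product of the perimeter of $\{f>0\}$ and the cost of transporting $f^+$ to $f^-$. The proof bounds the mass that can leave a set while travelling at most a distance $r$, and then integrates in $r$. It starts from the definition of $\CD(K,N)$ and uses neither localization nor the heat flow.

The argument needs no non-branching assumption and no regularity of $f$, and it includes $N=\infty$. It gives the original constant for $K\geq 0$ and a better one for $K<0$.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns an uncertainty principle for optimal transport. If $f$ has zero mean, any transport of $f^+$ onto $f^-$ must carry all the mass out of $\{f>0\}$. When $f$ is bounded and the boundary of this set is small, little mass can get across by a short trip, so the transport is expensive.

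Steinerberger \cite{St} made this quantitative in dimension two. For continuous functions of zero mean on $[0,1]^n$, Sagiv and Steinerberger \cite{SS} then proved
\[
W_1(f^+dx,f^-dx)\cdot \mathcal H^{n-1}(\{f=0\})\geq c_n
\left(\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\right)^{\alpha}\|f\|_{L^1}
\]
with $\alpha=4-1/n$. Carroll, Massaneda and Ortega-Cerd\`a \cite{CMO} reached $\alpha=2-1/n$ and observed that $\alpha<1$ is impossible. The sharp exponent $\alpha=1$ is due to Cavalletti and Farinelli \cite[Theorem 1.1]{CF}, whose result holds in essentially non-branching metric measure spaces satisfying the curvature-dimension condition $\CD(K,N)$. We prove it in the following form, where $K^-:=\max\{-K,0\}$.

\begin{theorem}[Sharp indeterminacy estimate]\label{T:main}
Let $(X,\sfd,\mm)$ be a $\CD(K,N)$ space, with $K\in\R$ and $N\in(1,\infty]$, and let $D=\diam(X)$. Every non-zero $f\in L^1(X,\mm)$ with $\int_X f\,d\mm=0$ satisfies
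\begin{equation}\label{E:main}
W_1(f^+\mm,f^-\mm)\cdot\Per(\{f>0\})\geq
\frac{\|f\|^2_{L^1(X,\mm)}}{8\,e^{K^-D^2/6}\,\|f\|_{L^\infty(X,\mm)}}.
\end{equation}
Here $K^-D^2:=0$ if $K\geq0$, also when $D=\infty$, and the statement is void if the denominator is infinite.
\end{theorem}

\noindent\emph{Setting and comparison with earlier proofs:}
\begin{itemize}
\item[-] In \cite{CF} the factor $e^{K^-D^2/6}$ is replaced by $e^{K^-D^2/2}$, the function $f$ is continuous or Sobolev and has a finite first moment, and $X$ is essentially non-branching. For $N=\infty$ a measure contraction property is assumed as well. Thus Theorem \ref{T:main} contains both Theorem 1.1 and Theorem 4.1 of \cite{CF}.

\item[-] The proof in \cite{CF} rests on the localization theorem \cite{CM1}, which partitions the space into transport rays, disintegrates $\mm$, and shows that almost every ray inherits the curvature bound. One then proves a weighted inequality on intervals and restricts Sobolev functions and perimeters to the rays. None of these steps occurs here.

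\item[-] De Ponti and Farinelli \cite{DF} found a second approach, through regularization estimates for the heat flow and the Hellinger distance. It applies to $\RCD(K,\infty)$ spaces of finite measure. For $K\geq0$ it gives $\sqrt\pi/(27\sqrt2)$ in place of $1/8$. For $K<0$ their bound involves the Cheeger constant instead of $D$, and we do not recover it. They point to $\CD(K,\infty)$ as the natural setting, in which neither localization nor their own tools are available. Theorem \ref{T:main} covers this setting.
\end{itemize}

The idea is easiest to state for $K\geq0$ and $|f|\leq1$. We show that \emph{every} plan $\pi$ from $f^+\mm$ to $f^-\mm$ satisfies
\begin{equation}\label{E:idea}
\pi(\{\sfd\leq r\})\leq r\,\Per(\{f>0\})\qquad\text{for all } r>0.
\end{equation}
Integration in $r$ then gives \eqref{E:main}, with the constant $1/8$. To prove \eqref{E:idea}, keep only the mass that $\pi$ moves by at most $r$, and transport it anew along a $W_2$-geodesic of densities bounded by $1$. Its quadratic mean speed is still at most $r$, and all of it leaves $\{f>0\}$. Comparing this flux with the perimeter gives \eqref{E:idea}. Although the theorem is about $W_1$, we therefore need to know nothing about $L^1$-optimal transport. This argument is Section \ref{S:main}.

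Two of the ingredients are known. The existence of $W_2$-geodesics with bounded density is a theorem of Rajala \cite[Theorem 1.3]{R}. So that no work is left inside a citation, we prove it in Section \ref{S:geodesics}. We follow his scheme, which he credits to Sturm: select a midpoint by minimization, then bisect. We minimize a different functional, over partial transports, and this reduces the selection to a single first variation. The second ingredient is the integration of a gradient along such geodesics. This is how Poincar\'e inequalities are proved in \cite{LV2,R,BS}, and testing total variation against measures on curves is the subject of \cite{AD}. What we add is the reduction of the indeterminacy estimate to these tools by means of \eqref{E:idea}.

\subsection{Applications: nodal sets of eigenfunctions}

The lower bounds on nodal sets in \cite[Theorems 1.2--1.4]{CF} combine the indeterminacy estimate with upper bounds on $W_1(f^+\mm,f^-\mm)$ for an eigenfunction $f$. Localization enters only through the first of these, so Theorem \ref{T:main} removes it from those results too.

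\subsection{Outlook}

On $[-1,1]$ with Lebesgue measure, the function $f(x)={\rm sign}(x)$ and the translation of $[0,1]$ onto $[-1,0]$ give equality in \eqref{E:idea} for $r=1$. The same $f$ shows that the number $8$ in \eqref{E:main} cannot be lowered below $4$. We do not determine its best value. For optimal constants in dimension one, see \cite{DS}.

\section{Preliminaries}\label{S:prelim}

Throughout, $(X,\sfd)$ is a complete separable metric space and $\mm$ is a non-negative Borel measure that is finite on bounded sets. For a locally finite measure satisfying $\CD(K,N)$ the last property is automatic, by \cite[Theorem 4.24]{S1} and \cite[Theorem 2.3]{S2}.

\subsection{Synthetic curvature conditions}

We do not normalize masses. For finite measures $\mu_0,\mu_1$ of equal mass and $p=1,2$, set
\[
W_p(\mu_0,\mu_1)^p:=\inf_\pi\int\sfd(x,y)^p\,d\pi,
\]
where $\pi$ ranges over the \emph{plans}, that is, the measures on $X\times X$ with marginals $\mu_0$ and $\mu_1$. The word \emph{optimal} always refers to $p=2$. Let $\Geo(X)$ be the space of constant speed geodesics $\gamma:[0,1]\to X$, and write $\ee_t(\gamma):=\gamma_t$ and $|\gamma|:=\sfd(\gamma_0,\gamma_1)$. A measure $\nu$ on $\Geo(X)$ belongs to $\OptGeo(\mu_0,\mu_1)$ if $(\ee_0,\ee_1)_\sharp\nu$ is an optimal plan between $\mu_0$ and $\mu_1$.

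We use only general facts from optimal transport, none of which involves curvature. They are Prokhorov's theorem, the existence and gluing of optimal plans, the completeness of the distance $W_2$ (see \cite{V}), and the lifting of geodesics: if $W_2(\mu_s,\mu_t)=|s-t|\,W_2(\mu_0,\mu_1)$ for all $s,t\in[0,1]$, then $\mu_t=(\ee_t)_\sharp\nu$ for some $\nu\in\OptGeo(\mu_0,\mu_1)$. For the last fact see \cite{L}, or \cite[Corollary 7.22]{V} in the locally compact case.

From the definition of $\CD(K,N)$ \cite{LV1,S1,S2} we need only the inequality at time $1/2$. It says that, given probability measures $\mu_i=\rho_i\mm$, $i=0,1$, with bounded supports and densities, there are $\nu\in\OptGeo(\mu_0,\mu_1)$ and an optimal plan $\pi$ such that $(\ee_{1/2})_\sharp\nu=\sigma\mm$ and
\begin{align}
\int\sigma^{1-\frac1N}d\mm&\geq\int\tau^{(1/2)}_{K,N}(\sfd(x,y))
\left(\rho_0(x)^{-\frac1N}+\rho_1(y)^{-\frac1N}\right)d\pi
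&&\text{if }N<\infty,\label{E:CDN}\\
\int\sigma\log\sigma\,d\mm&\leq\frac12\sum_{i=0,1}\int\rho_i\log\rho_i\,d\mm-\frac K8W_2(\mu_0,\mu_1)^2
&&\text{if }N=\infty.\label{E:CDinf}
\end{align}
The distortion coefficient $\tau^{(1/2)}_{K,N}(\theta)$ is at least $\frac12$ if $K\geq0$. If $K<0$ it equals
$\frac12\big[\cosh\big(\frac\theta2\sqrt{K^-/(N-1)}\big)\big]^{-(N-1)/N}$. Since $\cosh s\leq e^{s^2/2}$, in both cases
\begin{equation}\label{E:tau}
\tau^{(1/2)}_{K,N}(\theta)\geq\tfrac12\,e^{-K^-\theta^2/(8N)}.
\end{equation}

\subsection{Perimeters}

The slope of a locally Lipschitz function $u$ is $|\nabla u|(x):=\limsup_{y\to x}|u(y)-u(x)|/\sfd(x,y)$, taken to be $0$ at isolated points. For $\gamma\in\Geo(X)$ the function $u\circ\gamma$ is Lipschitz, and integrating its derivative gives
\begin{equation}\label{E:slope}
|u(\gamma_0)-u(\gamma_1)|\leq|\gamma|\int_0^1|\nabla u|(\gamma_t)\,dt.
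\end{equation}
As in \cite{CF}, the perimeter of a Borel set $E$ is
\[
\Per(E):=\inf\Big\{\liminf_{n\to\infty}\int_X|\nabla u_n|\,d\mm\ :\ u_n\text{ locally Lipschitz},\ u_n\to\chi_E\text{ in }L^1_{\rm loc}(X,\mm)\Big\}.
\]

\section{Geodesics with bounded density}\label{S:geodesics}

In this section $(X,\sfd,\mm)$ is a $\CD(K,N)$ space with $N\in(1,\infty]$, and $\mu_0,\mu_1\leq M\mm$ are measures with bounded supports and the same mass $b>0$. Consider the closed set
\[
\Mid:=\big\{(x,z,y)\in X^3:\ \sfd(x,z)=\sfd(z,y)=\tfrac12\sfd(x,y)\big\}.
\]
For a measure $\eta$ on $\Mid$, we write $\eta^\en$ for its marginal in $(x,y)$ and $\eta^\mi$ for its marginal in $z$. Curvature enters the proof only through the next lemma, which corresponds to \cite[Proposition 3.1]{R}.

\begin{lemma}\label{L:spread}
If $W_2(\mu_0,\mu_1)^2\leq b\,\ell^2$, there is a measure $\eta$ on $\Mid$ such that $\eta^\en$ is an optimal plan between $\mu_0$ and $\mu_1$, $\eta^\mi=\sigma\mm$, and
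\[
\mm(\{\sigma>0\})\geq\frac{b}{Me^{K^-\ell^2/8}}.
\]
\end{lemma}

\begin{proof}
Dividing $\mu_0$, $\mu_1$ and $M$ by $b$, we may assume $b=1$. Take $\nu$ as in \eqref{E:CDN} or \eqref{E:CDinf}, and let $\eta:=(\ee_0,\ee_{1/2},\ee_1)_\sharp\nu$. If $N<\infty$, then H\"older's inequality, \eqref{E:CDN} with \eqref{E:tau}, and Jensen's inequality give in turn
\[
\mm(\{\sigma>0\})^{\frac1N}\geq\int\sigma^{1-\frac1N}d\mm
\geq M^{-\frac1N}\int e^{-K^-\sfd^2/(8N)}d\pi
\geq\big(Me^{K^-\ell^2/8}\big)^{-\frac1N}.
\]
If $N=\infty$, then Jensen's inequality and \eqref{E:CDinf} give
\[
-\log\mm(\{\sigma>0\})\leq\int\sigma\log\sigma\,d\mm\leq\log M+K^-\ell^2/8.\qedhere
\]
\end{proof}

We now turn this bound on the support into a bound on the density. Call a pair of measures \emph{$\ell$-short} if every optimal plan between them is concentrated on $\{\sfd\leq\ell\}$.

\begin{lemma}\label{L:midpoint}
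Let $(\mu_0,\mu_1)$ be $\ell$-short and let $L:=Me^{K^-\ell^2/8}$. There is a measure $\mu\leq L\mm$, with mass $b$ and bounded support, such that $W_2(\mu_i,\mu)\leq\frac12W_2(\mu_0,\mu_1)$ for $i=0,1$. The pairs $(\mu_0,\mu)$ and $(\mu,\mu_1)$ are $\ell/2$-short.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{A best partial transport.}
Let $B$ be a closed ball containing all midpoints between points of $\supp\mu_0$ and points of $\supp\mu_1$. Let $\mathcal A$ be the set of pairs $(\eta,\pi)$ in which $\pi$ is an optimal plan between $\mu_0$ and $\mu_1$, and $\eta$ is a measure on $\Mid$ with
\[
\eta^\en\leq\pi,\qquad\eta^\mi=h\,\mm,\qquad 0\leq h\leq L\chi_B.
\]
This set is convex, weakly closed, and non-empty, since $\eta=0$ is allowed. Each marginal on $X$ of $\eta$ or $\pi$ is dominated by one of the finite measures $\mu_0$, $L\chi_B\mm$, $\mu_1$. Hence $\mathcal A$ is weakly compact by Prokhorov's theorem. Along a convergent sequence in $\mathcal A$ the densities $h$, being uniformly bounded, converge weakly in $L^2(B,\mm)$. So the functional
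\[
F:=\int_B(L-h)^2\,d\mm
\]
is lower semicontinuous on $\mathcal A$. Fix a minimizer $(\eta,\pi)$, with density $h$.

\smallskip
{\bf Step 2.} \emph{The minimizer carries all the mass.}
Suppose that $\int h\,d\mm<b$. We reroute the missing mass together with the mass passing through the saturated set $A:=\{h=L\}$. Let $\eta_0$ be the restriction of $\eta$ to $\{z\notin A\}$. The non-negative measure $\pi-\eta_0^\en$ is concentrated on $\{\sfd\leq\ell\}$, its marginals are at most $M\mm$, and its mass is
\[
b-\int h\,d\mm+L\,\mm(A)>L\,\mm(A).
\]
Lemma \ref{L:spread}, applied to these two marginals, gives a measure $\eta_1$ on $\Mid$ with $\eta_1^\mi=\sigma\mm$ and
\begin{equation}\label{E:escape}
\mm(\{\sigma>0\})>\mm(A).
\end{equation}
The plan $\eta_1^\en$ has the same marginals as $\pi-\eta_0^\en$ and no larger cost. Therefore $\pi':=\eta_0^\en+\eta_1^\en$ is again an optimal plan between $\mu_0$ and $\mu_1$.

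The measure $(\eta_0+\eta_1)^\mi$ has density $g:=h\chi_{X\setminus A}+\sigma$, which vanishes outside $B$. Multiplying $\eta_0+\eta_1$ by $\min\{1,L/g(z)\}$ gives a pair $(\eta',\pi')\in\mathcal A$ with density $h'=\min\{g,L\}$. Along the segment from $(\eta,\pi)$ to $(\eta',\pi')$, the initial derivative of $F$ is
\[
-2\int_B(L-h)(h'-h)\,d\mm=-2\int_{B\setminus A}(L-h)\min\{\sigma,L-h\}\,d\mm.
\]
By \eqref{E:escape} this is strictly negative, which contradicts minimality. Hence $\int h\,d\mm=b$, and so $\eta^\en=\pi$.

\smallskip
{\bf Step 3.} \emph{Distances are halved.}
Set $\mu:=h\mm$ and $W:=W_2(\mu_0,\mu_1)$. The marginals of $\eta$ in $(x,z)$ and in $(z,y)$ show that $W_2(\mu_i,\mu)\leq W/2$. Now take any optimal plans for $(\mu_0,\mu)$ and for $(\mu,\mu_1)$, and glue them into a measure $\xi$ on $X^3$. Then
\[
W^2\leq\int\sfd(x,y)^2\,d\xi\leq2\int\big(\sfd(x,z)^2+\sfd(z,y)^2\big)\,d\xi\leq W^2.
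\]
Equality holds throughout. So the $(x,y)$-marginal of $\xi$ is optimal, and $\xi$-almost everywhere $\sfd(x,z)=\sfd(z,y)=\frac12\sfd(x,y)\leq\ell/2$.
\end{proof}

\begin{proposition}[after Rajala \cite{R}]\label{P:geodesic}
Let $\ell:=\diam(\supp\mu_0\cup\supp\mu_1)$. There is $\nu\in\OptGeo(\mu_0,\mu_1)$ such that
\[
(\ee_t)_\sharp\nu\leq Me^{K^-\ell^2/6}\,\mm\qquad\text{for all }t\in[0,1].
\]
\end{proposition}

\begin{proof}
Define $\mu_{1/2}$, then $\mu_{1/4}$ and $\mu_{3/4}$, and so on, by applying Lemma \ref{L:midpoint} to consecutive measures. After $k$ bisections, consecutive measures form $2^{-k}\ell$-short pairs and are at distance at most $2^{-k}W_2(\mu_0,\mu_1)$. The next bisection multiplies the density bound by $e^{K^-4^{-k}\ell^2/8}$. Since $\frac18\sum_{k\geq0}4^{-k}=\frac16$, we have $\mu_t\leq Me^{K^-\ell^2/6}\mm$ for all dyadic $t$.

The triangle inequality forces $W_2(\mu_s,\mu_t)=|s-t|\,W_2(\mu_0,\mu_1)$ for dyadic $s,t$. By completeness, $(\mu_t)$ extends to a geodesic on $[0,1]$, and the density bound passes to weak limits. Let $\nu$ be a lift of this geodesic.
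\end{proof}

\section{Indeterminacy estimates for metric measure spaces}\label{S:main}

We can now prove the general form of \eqref{E:idea}.

\begin{proposition}\label{P:crossing}
Let $(X,\sfd,\mm)$ be a $\CD(K,N)$ space of diameter $D$, with $N\in(1,\infty]$ and $K^-D^2<\infty$. Let $E\subset X$ be a Borel set, and let $\pi$ be a finite measure concentrated on $E\times(X\setminus E)$ whose two marginals are at most $M\mm$. Then, with $L:=Me^{K^-D^2/6}$,
\begin{equation}\label{E:crossing}
\pi(\{\sfd\leq r\})\leq r\,L\,\Per(E)\qquad\text{for all }r>0.
\end{equation}
\end{proposition}

\begin{proof}
By inner regularity it suffices to bound $b:=\pi(Z)$ for a compact set $Z\subset\{\sfd\leq r\}$, and we may assume $b>0$. Let $\mu_0,\mu_1$ be the marginals of $\pi\llcorner_Z$, and take $\nu\in\OptGeo(\mu_0,\mu_1)$ from Proposition \ref{P:geodesic}. Then $\nu$ has mass $b$ and $(\ee_t)_\sharp\nu\leq L\mm$. By optimality,
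\begin{equation}\label{E:speed}
\int|\gamma|^2\,d\nu\leq\int_Z\sfd^2\,d\pi\leq b\,r^2.
\end{equation}
Moreover $\nu$-almost every $\gamma$ starts in $E$ and ends outside $E$. In particular $|\gamma|>0$.

For a locally Lipschitz function $u$, divide \eqref{E:slope} by $|\gamma|$ and integrate:
\[
\int\frac{|u(\gamma_0)-u(\gamma_1)|}{|\gamma|}\,d\nu
\leq\int_0^1\!\!\int|\nabla u|(\gamma_t)\,d\nu\,dt
\leq L\int_X|\nabla u|\,d\mm.
\]
Apply this to a sequence $u_n\to\chi_E$ as in the definition of $\Per(E)$. Pass to a subsequence that realizes the lower limit and converges $\mm$-almost everywhere on the compact set $\supp\mu_0\cup\supp\mu_1$. As $\mu_0,\mu_1\ll\mm$, we have $|u_n(\gamma_0)-u_n(\gamma_1)|\to1$ for $\nu$-almost every $\gamma$. Fatou's lemma, Jensen's inequality for $s\mapsto s^{-1/2}$, and \eqref{E:speed} give in turn
\[
L\,\Per(E)\geq\int\frac{d\nu}{|\gamma|}
\geq b\left(\frac1b\int|\gamma|^2\,d\nu\right)^{-1/2}\geq\frac br.\qedhere
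\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Set
\[
a:=\tfrac12\|f\|_{L^1(X,\mm)},\qquad
L:=e^{K^-D^2/6}\|f\|_{L^\infty(X,\mm)},\qquad
P:=\Per(\{f>0\}).
\]
We may assume $L<\infty$. We may also assume $P<\infty$, because $f^+\mm\neq f^-\mm$ implies $W_1(f^+\mm,f^-\mm)>0$.

Let $\pi$ be any plan between $f^+\mm$ and $f^-\mm$. It has mass $a$, and Proposition \ref{P:crossing} applies to it with $E=\{f>0\}$. Hence $\pi(\{\sfd>r\})\geq a-rLP$ for all $r>0$, which in particular forces $P>0$. Therefore
\[
\int\sfd\,d\pi=\int_0^\infty\pi(\{\sfd>r\})\,dr
\geq\int_0^{a/(LP)}(a-rLP)\,dr
=\frac{a^2}{2LP}=\frac{\|f\|_{L^1(X,\mm)}^2}{8LP}.
\]
Taking the infimum over $\pi$ gives \eqref{E:main}.
\end{proof}

\begin{remark}[The case of $\MCP(K,N)$ spaces]
In this section the density bound was used only in the averaged form $\int_0^1(\ee_t)_\sharp\nu\,dt\leq L\mm$. Such a bound also holds in essentially non-branching spaces with the measure contraction property $\MCP(K,N)$, $1<N<\infty$, by a result that we quote without reproving it. According to \cite[Theorem 1.1]{CM2}, if $\mu_0,\mu_1\leq M\mm$ have equal mass and bounded supports, then $\OptGeo(\mu_0,\mu_1)$ has a single element $\nu$, and
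\[
(\ee_t)_\sharp\nu\leq(1-t)^{-N}e^{tD\sqrt{(N-1)K^-}}M\mm\qquad\text{for }t\in[0,1).
\]
Use this for $t\leq1/2$ and its time reversal for $t\geq1/2$. We obtain \eqref{E:main} with $e^{K^-D^2/6}$ replaced by
\[
c_N\,e^{\frac D2\sqrt{(N-1)K^-}},\qquad
c_N:=2\int_0^{1/2}\frac{dt}{(1-t)^N}=\frac{2^N-2}{N-1}.
\]
The companion result \cite[Theorem 4.3]{CF} has $2^{N-1}$ in place of $c_N$. For $N\geq2$ we have $c_N\leq2^{N-1}$, so that result is recovered too. For $1<N<2$ our constant is worse, by a factor of at most $2\log2$.
\end{remark}

\end{document}
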